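\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Pn}{\mathcal{P}}
\newcommand{\clmn}{c^{\la}_{\mu,\nu}}
\newcommand{\glmn}{g^{\la}_{\mu,\nu}}
\newcommand{\ab}[1]{\left\langle#1\right\rangle}

\title[Stanley's conjecture for three parts]{A short proof of Stanley's product formula for Jack and Macdonald polynomials indexed by partitions with three parts}
\author{Claude}
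\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that a Littlewood-Richardson coefficient for Jack polynomials is a product of upper and lower hook lengths whenever the corresponding coefficient for Schur polynomials is 1. Naqvi proved this for partitions with at most 3 parts by verifying a list of 18 formulas. We give a short proof of her theorem. A single symmetric formula, obtained from two applications of the Pieri rule, covers all of the coefficients, and a single rule assigns the hooks. The same proof applies to Macdonald polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Jack polynomials} $P_\la(\al)$ and the \emph{Macdonald polynomials} $P_\la(q,t)$ are bases of the ring of symmetric polynomials which deform the Schur basis (see \cite{M}). Products of Schur polynomials are described by the Littlewood-Richardson rule, but much less is known about products of their deformations. In 1989, Stanley \cite[Conj. 8.5]{S} proposed a description for the triples of partitions that admit exactly one Littlewood-Richardson tableau: the suitably normalized Jack coefficient should be a product of one hook length, upper or lower, for each box of the three diagrams.

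Stanley proved several cases of this conjecture, including the Pieri rule. Others are due to Cai and Jing \cite{CJ}, Matveev and Wei \cite{MW}, and Alexandersson and Mickler \cite{AM}, and Mickler \cite{Mi} has proposed extensions to arbitrary triples. The case of partitions with at most $3$ parts was settled by Naqvi \cite{N}, for both Jack and Macdonald polynomials. Her proof attaches an experimentally found hook assignment to each of the 18 facets of the Horn cone. These assignments are then verified in groups, several of them by inductions that rest on two summation identities for rational functions.

In this work, we give a simpler proof of Naqvi's theorem (Theorems \ref{thm:main} and \ref{thm:macmain}). We normalize the coefficient so that it is symmetric in its three indices, and we write it in coordinates that respect this symmetry. The 18 formulas then become one (Proposition \ref{prop:formula}). Up to symmetry, every coefficient is either a Pieri coefficient or a product of two of them, so there is no sum to evaluate. The hooks are read off from one table (Table \ref{tab:cuts}), and they satisfy the additional constraint found in \cite{N}. The only substantial results we quote are the Littlewood-Richardson rule, the Pieri rule, and the orthogonality relations on the torus.

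Several ingredients come from earlier work. Splitting one partition into rectangular blocks and using associativity is an idea from \cite{N}, where it already gives a one-term formula on some of the facets. The expansion \eqref{eq:invert} that we use for this purpose was computed explicitly for Jack polynomials by Perelomov, Ragoucy and Zaugg \cite{PRZ}; we need only its triangularity. Our coordinates are a rewriting of the triangles of Berenstein and Zelevinsky \cite{BZ}, and are closely related to the description of the $SL_3$ coefficients by Briand and Rosas \cite{BR}. The symmetry under complementation of diagrams is well known (see \cite{BOR}).

Section \ref{sec:prelim} sets up notation, and Section \ref{sec:stan} states the main theorem and the Pieri rule. In Section \ref{sec:class}, we parametrize the triples to which the conjecture applies. Section \ref{sec:proof} proves the product formula and deduces the main theorem. Section \ref{sec:macd} records the result for Macdonald polynomials, and Section \ref{sec:future} raises two questions.

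\section{Preliminaries} \label{sec:prelim}

Our reference for this material is \cite[Ch. VI]{M}.

\subsection{Partitions}
Let $\Pn_3$ be the set of partitions with at most $3$ parts. A box with arm $i$ and leg $\ell$ has an \emph{upper hook} $h^*$ and a \emph{lower hook} $h_*$. In the Jack and Macdonald settings respectively, these are
\begin{align*}
h^*(i,\ell)&=\al(i+1)+\ell, & h_*(i,\ell)&=\al i+\ell+1,\\
h^*(i,\ell)&=1-q^{i+1}t^{\ell}, & h_*(i,\ell)&=1-q^{i}t^{\ell+1}.
\end{align*}
We treat the two settings together. Let $H^*_\la$ and $H_*^\la$ be the products of all upper hooks and of all lower hooks of $\la$. For integers $\ell,n,n_i\geq0$, put
$$B_\ell(n)=\prod_{i=0}^{n-1}\frac{h_*(i,\ell)}{h^*(i,\ell)},\qquad B_\ell(n_1,\ldots,n_r)=B_\ell(n_1)\cdots B_\ell(n_r).$$
In particular, $B_\ell(0)=1$.

By a \emph{weight} we mean a pair $\xi=[a,b]$ of non-negative integers. Its \emph{dual} is $\xi^*=[b,a]$. We define
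$$D_\xi=B_0(a,b)\,B_1(a+b),\qquad E_\xi=B_1(a,b)\,B_2(a+b),$$
and note that both are unchanged by duality. A partition $\la\in\Pn_3$ determines the weight $\bar\la=[\la_1-\la_2,\la_2-\la_3]$, and we write $D_\la,E_\la$ for $D_{\bar\la},E_{\bar\la}$.

\subsection{Symmetric Functions}
For $\la\in\Pn_3$, let $P_\la$ be the monic Jack or Macdonald polynomial in $z_1,z_2,z_3$, and define $\clmn$ by
$$P_\mu P_\nu=\sum_{\la\in\Pn_3}\clmn P_\la.$$
These coefficients agree with the ones defined using infinitely many variables. The Jack setting is the limit $q=t^\al$, $t\to1$ of the Macdonald setting \cite[VI.10]{M}. When $\al=1$ or $q=t$, which we call the \emph{Schur case}, $P_\la$ is the Schur polynomial and every $B_\ell(n)$ equals $1$.

By \cite[VI (4.17)]{M}, we have
\begin{equation}\label{eq:column}
P_{\la+(1,1,1)}=z_1z_2z_3\,P_\la.
\end{equation}
We therefore impose the relation $z_1z_2z_3=1$. Then $P_\la$ depends only on $\bar\la$, and the resulting elements $P_\xi$, one for each weight $\xi$, form a basis of the quotient ring. Let $\ab{f}$ denote the coefficient of $P_{[0,0]}=1$ in $f$. We will use the following standard facts:
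\begin{equation}\label{eq:orth}
P_\xi(z^{-1})=P_{\xi^*}(z),\qquad \ab{P_\xi P_{\eta^*}}=\delta_{\xi,\eta}\,\frac{E_\xi}{D_\xi}.
\end{equation}

To recall where these come from, let $0<q,t<1$. By \cite[VI (9.5) and VI.9, Ex. 1]{M}, the $P_\la$ are orthogonal for the scalar product
$$(f,g)=\int_{|z_i|=1}f(z)\,g(z^{-1})\prod_{i\neq j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}\prod_i\frac{dz_i}{2\pi \sqrt{-1}\,z_i},$$
and their norms are
$$\frac{(P_\la,P_\la)}{(1,1)}=\prod_{1\leq i<j\leq3}\frac{B_{j-i}(\la_i-\la_j)}{B_{j-i-1}(\la_i-\la_j)}=\frac{E_\la}{D_\la}.$$
The $P_\la$ are characterized by this orthogonality together with unitriangularity in the dominance order. Inverting the variables preserves both properties, which gives the first identity in \eqref{eq:orth}. The second follows because $\ab{f}=(f,1)/(1,1)$ for symmetric Laurent polynomials $f$ that are homogeneous of degree $0$. Both identities are rational in $q,t$, and they pass to the Jack limit.

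\subsection{Triple Products}
For weights $\xi_1,\xi_2,\xi_3$, we define
$$T(\xi_1,\xi_2,\xi_3)=\ab{P_{\xi_1}P_{\xi_2}P_{\xi_3}},\qquad S(\xi_1,\xi_2,\xi_3)=D_{\xi_1}D_{\xi_2}D_{\xi_3}\,T(\xi_1,\xi_2,\xi_3).$$
Both are symmetric in their arguments. By \eqref{eq:orth}, both are unchanged when all three weights are dualized, and
\begin{equation}\label{eq:expand}
P_{\xi_1}P_{\xi_2}=\sum_\ka\frac{D_\ka}{E_\ka}\,T(\xi_1,\xi_2,\ka)\,P_{\ka^*}.
\end{equation}
Thus, when $|\la|=|\mu|+|\nu|$,
\begin{equation}\label{eq:cS}
\clmn=\frac{S(\bar\mu,\bar\nu,\bar\la^*)}{D_\mu D_\nu E_\la}.
\end{equation}
Let $m(\xi_1,\xi_2,\xi_3)$ be the value of $T$ in the Schur case. By \eqref{eq:cS}, it is an ordinary Littlewood-Richardson coefficient. Following \cite{N}, we call a triple of weights, or of partitions, \emph{minimal} if this coefficient is $1$.

\section{Stanley's Conjecture} \label{sec:stan}

\subsection{Statement of Conjecture}
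The conjecture concerns the normalized coefficient
\begin{equation}\label{eq:g}
\glmn=H^*_\la\,H_*^\mu\,H_*^\nu\,\clmn,
\end{equation}
which is the scalar product $\ab{J_\mu J_\nu,J_\la}$ of the integral forms $J_\la=H_*^\la P_\la$.

\begin{conj}[Stanley \cite{S}] \label{conj:stan}
Suppose that $\clmn(1)=1$. Then one can choose either the upper or the lower hook for each box of $\la$, $\mu$ and $\nu$, making each choice equally often, so that $\glmn(\al)$ is the product of the chosen hooks.
\end{conj}

\subsection{Main Theorem}
For $\rho\in\Pn_3$ and $1\leq i\leq j\leq3$, the \emph{strip} $\rho^{ij}$ consists of the boxes of row $i$ of $\rho$ that lie in columns of height $j$.

\begin{thm}[Naqvi \cite{N}] \label{thm:main}
Conjecture \ref{conj:stan} holds for $\la,\mu,\nu\in\Pn_3$. Moreover, the choice can be made so that in each strip the upper hooks lie to the left of the lower hooks.
\end{thm}

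\subsection{The Pieri Rule}
We quote \cite[VI (6.24)]{M}; the Jack case is \cite[Thm 6.1]{S}.

\begin{thm}[Pieri Rule] \label{thm:pieri}
The coefficient $c^\la_{\mu,(n)}$ vanishes unless $\la/\mu$ is a horizontal $n$-strip. In that case, $B_0(n)\,c^\la_{\mu,(n)}$ is the product of $h_*/h^*$ over the boxes of $\la$ in the columns that meet $\la/\mu$, divided by the same product over the boxes of $\mu$ in those columns.
\end{thm}

For $\la,\mu\in\Pn_3$, the condition is $\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\la_3\geq\mu_3$. Let $d_1,\ldots,d_5$ be the successive differences in this chain. The columns $\mu_j+1,\ldots,\la_j$ contribute
$$\prod_{i\leq j}\frac{B_{j-i}(\la_i-\mu_j)}{B_{j-i}(\la_i-\la_j)}\;\prod_{i<j}\frac{B_{j-i-1}(\mu_i-\la_j)}{B_{j-i-1}(\mu_i-\mu_j)}.$$
When we multiply over $j=1,2,3$, the denominators combine to $E_\la D_\mu$. Since $D_{(n)}=B_0(n)B_1(n)$, equation \eqref{eq:cS} gives
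\begin{multline}\label{eq:pieri}
S(\bar\mu,[n,0],\bar\la^*)=B_0(d_1,\ldots,d_5)\,B_2(d_1+\cdots+d_5)\\
\cdot B_1(n,\;d_1+d_2+d_3,\;d_2+d_3+d_4,\;d_3+d_4+d_5).
\end{multline}

The set of $\la$ that occur in the Pieri rule does not depend on the parameters. By the symmetries of $T$, we conclude that
\begin{equation}\label{eq:support}
\text{if some $\xi_i$ has a zero entry, then $T=m=0$ unless $(\xi_1,\xi_2,\xi_3)$ is minimal.}
\end{equation}

\section{Classification} \label{sec:class}

\subsection{Patterns}
From now on we write $\xi_i=[a_i,b_i]$.

\begin{defn}
A \emph{pattern} for $(\xi_1,\xi_2,\xi_3)$ consists of non-negative integers $x=(x_1,x_2,x_3)$, $y=(y_1,y_2,y_3)$ and $k,k'$, with $\min(k,k')=0$, such that
\begin{equation}\label{eq:pattern}
\begin{aligned}
a_1&=k+x_3+y_2, &\qquad a_2&=k+x_1+y_3, &\qquad a_3&=k+x_2+y_1,\\
b_1&=k'+x_2+y_3, & b_2&=k'+x_3+y_1, & b_3&=k'+x_1+y_2.
\end{aligned}
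\end{equation}
\end{defn}

Permuting the three weights cyclically permutes the entries of $x$ and of $y$ cyclically. Dualizing all three weights exchanges $x$ with $y$ and $k$ with $k'$.

The weights determine $k$ and $k'$, because $\sum_i(a_i-b_i)=3(k-k')$. The six equations then link $x_3,y_2,x_1,y_3,x_2,y_1$ in a cycle. Hence any two integer solutions of \eqref{eq:pattern} with $\min(k,k')=0$ differ by a shift
\begin{equation}\label{eq:shift}
(x_i,y_i)\mapsto(x_i+e,\,y_i-e)\quad(i=1,2,3),\qquad e\in\mathbb{Z}.
\end{equation}

\subsection{Littlewood-Richardson Tableaux}
The next lemma is the $SL_3$ case of the rule of \cite{BZ}. We include the short derivation from tableaux.

\begin{lem} \label{lem:class}
The number of patterns for $(\xi_1,\xi_2,\xi_3)$ is $m(\xi_1,\xi_2,\xi_3)$. In particular, a triple is minimal if and only if it has a pattern with $\min x=\min y=0$.
\end{lem}

\begin{proof}
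Let $\mu=(a_1+b_1,b_1,0)$ and $\nu=(a_2+b_2,b_2,0)$. We must count Littlewood-Richardson tableaux with content $\nu$ and shape $\la/\mu$, where $\bar\la^*=\xi_3$. Let $n_{ij}$ be the number of entries $j$ in row $i$. Then $n_{12}=0$, and
$$\la-\mu=(n_{11},\,n_{21}+n_{22},\,n_{31}+n_{32}),\qquad \nu=(n_{11}+n_{21}+n_{31},\,n_{22}+n_{32},\,0).$$
Substitute
$$n_{11}=k'+x_1+y_1,\quad n_{21}=k+x_3,\quad n_{22}=y_1,\quad n_{31}=y_3,\quad n_{32}=k'+x_3,$$
together with the formulas for $a_1,b_1$ in \eqref{eq:pattern}. This is a bijection between integer tuples $(a_1,b_1,n_{11},n_{21},n_{22},n_{31},n_{32})$ and integer tuples $(x,y,k,k')$ with $\min(k,k')=0$; the inverse starts from $k-k'=n_{21}-n_{32}$. It turns the conditions on $\nu$ and $\la$ into the other four equations of \eqref{eq:pattern}.

The $n_{ij}$ define a Littlewood-Richardson tableau exactly when the following nine quantities are non-negative. The first line counts entries, the second expresses column strictness, and the third is the Yamanouchi condition.
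\begin{gather*}
n_{21}=k+x_3,\qquad n_{32}=k'+x_3,\qquad n_{22}=y_1,\qquad n_{31}=y_3,\\
a_1-n_{21}=y_2,\qquad b_1-n_{31}=k'+x_2,\qquad b_1+n_{21}-n_{31}-n_{32}=k+x_2,\\
n_{11}-n_{22}=k'+x_1,\qquad n_{11}+n_{21}-n_{22}-n_{32}=k+x_1.
\end{gather*}
Since $\min(k,k')=0$, this says that all $x_i$ and $y_i$ are non-negative. Finally, by \eqref{eq:shift}, a triple with a pattern $(x,y,k,k')$ has exactly $1+\min x+\min y$ patterns.
\end{proof}

We record from the proof that, when $\mu_3=\nu_3=0$,
\begin{equation}\label{eq:lamu}
\la-\mu=(k'+x_1+y_1,\;k+x_3+y_1,\;k'+x_3+y_3).
\end{equation}

\section{Proof of Main Theorem} \label{sec:proof}

\subsection{The Product Formula}
Define
\begin{multline*}
F(K;u,u';v,v')=B_0(K,u,u',v,v')\,B_2(K+u+u'+v+v')\\
\cdot B_1(K+u+v,\;K+u+v',\;K+u'+v,\;K+u'+v').
\end{multline*}
This is unchanged by exchanging $u$ with $u'$, or $v$ with $v'$, or the pair $(u,u')$ with $(v,v')$.

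\begin{prop} \label{prop:formula}
Let $(\xi_1,\xi_2,\xi_3)$ be a minimal triple with pattern $(x,y,k,k')$. Let $u,u'$ be the entries that remain when one zero is deleted from $x$, and let $v,v'$ be the entries that remain when one zero is deleted from $y$. Then
$$S(\xi_1,\xi_2,\xi_3)=F(k+k';u,u';v,v').$$
\end{prop}

\begin{proof}
Both sides are invariant under cyclic permutations and under duality.

\emph{Step 1: some weight has a zero entry.} By symmetry we may assume that $b_2=0$, so that $k'=x_3=y_1=0$. By \eqref{eq:pattern} and \eqref{eq:lamu}, the differences in the Pieri rule are $(d_1,\ldots,d_5)=(x_1,y_2,k,x_2,y_3)$, and $n=a_2=k+x_1+y_3$. The right side of \eqref{eq:pieri} is then exactly $F(k;x_1,x_2;y_2,y_3)$.

\emph{Step 2: reduction to one term.} In general, we may assume by duality that $k'=0$, and by a cyclic permutation that $y_1=0$. If $x_3=0$, then $b_2=0$ and Step 1 applies. So we assume that
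$$k'=y_1=0,\qquad x_1x_2=0.$$
Write $\xi_3=[a,b]$, so that $a=k+x_2$ and $b=x_1+y_2$. For $0\leq j\leq\min(a,b)$, let $\eta_j=[a-j,b-j]$. One integer solution of \eqref{eq:pattern} for $(\xi_1,\xi_2,\eta_j)$ is
$$(x_1,\,x_2,\,x_3+j),\qquad(-j,\,y_2-j,\,y_3),$$
with the same $k,k'$. To make it non-negative by a shift \eqref{eq:shift}, we would need $e\geq0$, since $x_1x_2=0$, and also $e\leq-j$. By Lemma \ref{lem:class},
\begin{equation}\label{eq:vanish}
m(\xi_1,\xi_2,\eta_j)=0\quad\text{for }j\geq1.
\end{equation}

The partitions obtained by adding a horizontal $(a-j)$-strip to $(b-j,b-j,0)$ have weights $\eta_i$ with $i\geq j$. So by the Pieri rule, $P_{[a-j,0]}P_{[0,b-j]}$ is a linear combination of these $P_{\eta_i}$. The coefficient of $P_{\eta_j}$ is $1$ because the polynomials are monic, and in the Schur case all of the coefficients are $1$. Inverting this unitriangular system gives
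\begin{equation}\label{eq:invert}
P_{\xi_3}=\sum_j\gamma_j\,P_{[a-j,0]}P_{[0,b-j]},\qquad\gamma_0=1.
\end{equation}
Hence $T(\xi_1,\xi_2,\xi_3)=\sum_j\gamma_jW_j$, where $W_j=\ab{P_{\xi_1}P_{[a-j,0]}\,P_{\xi_2}P_{[0,b-j]}}$. Expanding the first two factors by \eqref{eq:expand}, we get
\begin{equation}\label{eq:W}
W_j=\sum_\ka\frac{D_\ka}{E_\ka}\;T(\xi_1,\ka,[a-j,0])\;T(\ka^*,\xi_2,[0,b-j]).
\end{equation}
By \eqref{eq:support}, only those $\ka$ for which both triples are minimal contribute, and in the Schur case each of them contributes $1$. Their number is therefore the Schur value of $W_j$, which is $\sum_{i\geq j}m(\xi_1,\xi_2,\eta_i)$. By \eqref{eq:vanish}, this is $1$ for $j=0$ and $0$ for $j\geq1$. Thus $T(\xi_1,\xi_2,\xi_3)=W_0$, and the sum for $W_0$ has a single term.

\emph{Step 3: evaluation of that term.} Let $p=k+y_3$, $r=x_3+y_2$ and $\ka=[p,r]$. By \eqref{eq:pattern}, the two triples in \eqref{eq:W} for $j=0$ have the patterns
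\begin{align*}
(\xi_1,\ka,[a,0])&:\quad\big((0,x_2,r),\;(0,0,y_3),\;k,\;0\big),\\
(\ka^*,\xi_2,[0,b])&:\quad\big((x_1,0,x_3),\;(0,y_2,p),\;0,\;0\big).
\end{align*}
Both are minimal, so this $\ka$ gives the single term. By Step 1, the values of $S$ on these two triples are
\begin{align*}
S'&=B_0(k,x_2,r,y_3)\;B_1(a,\,k+r,\,p+x_2,\,p+r)\;B_2(p+r+x_2),\\
S''&=B_0(x_1,x_3,y_2,p)\;B_1(b,\,r,\,p+x_1,\,p+x_3)\;B_2(p+r+x_1).
\end{align*}
We also have
$$D_\ka E_\ka=B_0(p,r)\,B_1(p,r,p+r)\,B_2(p+r),\qquad\frac{D_{[a,b]}}{D_{[a,0]}D_{[0,b]}}=\frac{B_1(a+b)}{B_1(a,b)}.$$
Rewriting $T(\xi_1,\xi_2,\xi_3)=W_0$ in terms of $S$ and cancelling, we obtain
\begin{align*}
S(\xi_1,\xi_2,\xi_3)&=\frac{S'S''}{D_\ka E_\ka}\cdot\frac{B_1(a+b)}{B_1(a,b)}\\
&=B_0(k,x_1,x_2,x_3,y_2,y_3)\,B_1(a+b,\,k+r,\,p+x_3)\\
&\qquad\cdot\frac{B_1(p+x_1,\,p+x_2)}{B_1(p)}\cdot\frac{B_2(p+r+x_1,\,p+r+x_2)}{B_2(p+r)}.
\end{align*}
Put $w=x_1+x_2$. Since $x_1x_2=0$, the two fractions are $B_1(p+w)$ and $B_2(p+r+w)$, and $B_0(x_1,x_2)=B_0(w)$. As $a+b=k+w+y_2$, the result is $F(k;w,x_3;y_2,y_3)$.
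\end{proof}

\subsection{Assignment of Hooks}
It remains to distribute the factors of $F$ among the boxes. Every box of the strip $\rho^{ij}$ has leg $\ell=j-i$. From right to left, the arms are $\sigma,\sigma+1,\ldots,\tau-1$, where
$$\sigma=\rho_i-\rho_j,\qquad\tau=\rho_i-\rho_{j+1}\qquad(\rho_4=0).$$
A \emph{cut} of the strip is an integer $\theta$ with $\sigma\leq\theta\leq\tau$. It assigns lower hooks to the $\theta-\sigma$ rightmost boxes and upper hooks to the others. The product of these hooks is the product of the upper hooks of the strip, multiplied by $B_\ell(\theta)/B_\ell(\sigma)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\la,\mu,\nu)$ be minimal. By \eqref{eq:column}, we have $\la_3\geq\mu_3+\nu_3$, and $\clmn$ is unchanged if we delete the first $\mu_3+\nu_3$, $\mu_3$ and $\nu_3$ columns of $\la$, $\mu$ and $\nu$ respectively. The remaining boxes keep their arms and legs. Give the deleted boxes the hooks they have in \eqref{eq:g}: upper in $\la$, and lower in $\mu$ and $\nu$. This uses equally many of each kind and respects the required order in each strip. So we may assume that $\mu_3=\nu_3=0$.

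Let $(x,y,k,k')$ be the pattern of $(\xi_1,\xi_2,\xi_3)=(\bar\mu,\bar\nu,\bar\la^*)$, and let $K=k+k'$. Since $\min x=\min y=0$, in Proposition \ref{prop:formula} we may take
\begin{equation}\label{eq:uv}
\begin{aligned}
u&=\max(x_2,x_3),&\qquad u'&=x_1+\min(x_2,x_3),\\
v&=\max(y_1,y_3),& v'&=y_2+\min(y_1,y_3).
\end{aligned}
\end{equation}
Multiplying over the three strips of $\mu$ gives $H_*^\mu/H^*_\mu=D_\mu/B_1(a_1)$, and similarly for $\nu$. Hence, by \eqref{eq:g}, \eqref{eq:cS} and Proposition \ref{prop:formula},
\begin{equation}\label{eq:target}
\frac{\glmn}{H^*_\la H^*_\mu H^*_\nu}=\frac{F(K;u,u';v,v')}{B_1(a_1,a_2,a_3,b_3)\,B_2(a_3+b_3)}.
\end{equation}

Let $\hat x$ be obtained from $x$ by replacing one zero entry with $k$, and let $\hat y$ be obtained from $y$ by replacing one zero entry with $k'$. We cut the twelve strips as in Table \ref{tab:cuts}. The values of $\sigma$ and $\tau$ shown there come from \eqref{eq:pattern} and from $\la_3=k'+x_3+y_3$, which is part of \eqref{eq:lamu}.

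\begin{table}[ht]
\caption{The cuts for a minimal triple with $\mu_3=\nu_3=0$}
\label{tab:cuts}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Strip & $\ell$ & $\sigma$ & Cut $\theta$ & $\tau$\\
\hline\hline
$\nu^{11},\ \la^{22},\ \mu^{11}$ & $0$ & $0$ & $\hat x_1,\ \hat x_2,\ \hat x_3$ & $a_2,\ a_3,\ a_1$\\
$\nu^{22},\ \la^{11},\ \mu^{22}$ & $0$ & $0$ & $\hat y_1,\ \hat y_2,\ \hat y_3$ & $b_2,\ b_3,\ b_1$\\
$\la^{33}$ & $0$ & $0$ & $0$ & $\la_3$\\
\hline
$\mu^{12}$ & $1$ & $a_1=k+x_3+y_2$ & $K+u+v'$ & $K+(x_2+x_3)+(y_2+y_3)$\\
$\nu^{12}$ & $1$ & $a_2=k+x_1+y_3$ & $K+u'+v$ & $K+(x_1+x_3)+(y_1+y_3)$\\
$\la^{12}$ & $1$ & $b_3=k'+x_1+y_2$ & $K+u'+v'$ & $K+(x_1+x_2)+(y_1+y_2)$\\
$\la^{23}$ & $1$ & $a_3=k+x_2+y_1$ & $K+u+v$ & $K+(x_2+x_3)+(y_1+y_3)$\\
\hline
$\la^{13}$ & $2$ & $a_3+b_3$ & $\sigma+x_3+y_3$ & $\sigma+k'+x_3+y_3$\\
\hline
\end{tabular}
\end{table}

In every case $\sigma\leq\theta\leq\tau$. For $\ell=0$ this follows from $\hat x_i\leq k+x_i$ and $\hat y_i\leq k'+y_i$. For $\ell=1$ it follows from \eqref{eq:uv}, and for $\ell=2$ it is clear.

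Let $\Sigma=u+u'+v+v'$, which is the sum of all the $x_i$ and $y_i$. The cut of $\la^{13}$ equals $K+\Sigma$, and the product of $B_0(\theta)$ over the strips with $\ell=0$ is $B_0(K,u,u',v,v')$. So the product of $B_\ell(\theta)$ over all the strips is the numerator of \eqref{eq:target}, and the product of $B_\ell(\sigma)$ is its denominator. Therefore $\glmn$ is the product of the chosen hooks.

Finally, the cuts add up to $6K+4\Sigma$, which is $2\sum_i(a_i+b_i)$ by \eqref{eq:pattern}. The number of lower hooks is thus
$$2\sum_i(a_i+b_i)-(a_1+a_2+2a_3+2b_3)=(a_1+2b_1)+(a_2+2b_2)=|\mu|+|\nu|.$$
This is half of the total number of boxes.
\end{proof}

\begin{expl}
Let $\la=(4,3,2)$, $\mu=(4,2)$ and $\nu=(2,1)$. The weights are $[2,2],[1,1],[1,1]$, and the pattern is $x=y=(0,1,1)$, $k=k'=0$. Table \ref{tab:cuts} gives the following upper (u) and lower (l) hooks:
$$\young(llll,ull,uu)\qquad\young(uuul,ul)\qquad\young(lu,u)$$
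$$\glmn(\al)=24\al^6(1+\al)(2+\al)^3(3+2\al)(1+3\al)^2(1+4\al).$$
\end{expl}

\section{Macdonald Polynomials} \label{sec:macd}

\begin{thm}[Naqvi \cite{N}] \label{thm:macmain}
Let $(\la,\mu,\nu)$ be a minimal triple of partitions in $\Pn_3$. Then $\glmn(q,t)$ is the product of the $(q,t)$-hooks given by the same assignment as for $\glmn(\al)$.
\end{thm}

\begin{proof}
Equations \eqref{eq:column} and \eqref{eq:orth} and Theorem \ref{thm:pieri} hold in both settings, and Section \ref{sec:proof} never uses the particular form of the hooks. The cuts in Table \ref{tab:cuts} do not depend on the parameters.
\end{proof}

\section{Further Directions} \label{sec:future}

\subsection{Non-minimal triples in $\Pn_3$}
The number of patterns is unchanged if we permute the entries of $x$, permute the entries of $y$, exchange $x$ with $y$, or exchange $k$ with $k'$. These operations generate the group of 144 symmetries of the $SL_3$ Littlewood-Richardson coefficients found in \cite{BR}. Proposition \ref{prop:formula} shows that $S$ is invariant under this whole group on minimal triples. It is natural to ask whether the same is true on all triples.

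\subsection{Partitions with more parts}
The symmetries of $T$ hold in any number of variables. What is special to three variables is that every weight is the sum of a row and a dual row, so that the Pieri rule evaluates both factors in \eqref{eq:W}. It would be interesting to know which minimal triples with more parts can be reduced to a single product of Pieri coefficients in a similar way.

\end{document}
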